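\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\vac}{\mathbf 1}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cY}{\mathcal Y}
\newcommand{\bt}{\boxtimes}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\ad}{ad}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\begin{center}
{\Large\bf A characterization of $V_{\Z\alpha}^{+}$ without rationality\\
or complete reducibility}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A simple vertex operator algebra of central charge $1$ is shown to be a fixed
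point subalgebra of a rank one lattice vertex operator algebra as soon as one
non-vacuum primary vector fails to generate a Verma module. Rationality and
complete reducibility over the Virasoro algebra are not assumed. Among such
simple algebras of CFT type with $V_1=0$, this characterizes $V_{\Z\alpha}^+$
and $M(1)^+$ by one linear inequality between dimensions of homogeneous
subspaces of weight at most $9$. A strongly rational example shows that the
Virasoro hypothesis in the theorem of Dong and Jiang cannot simply be deleted.

2020MSC: 17B69
\end{abstract}

\section{Introduction}

The central charge $c=1$ is the smallest one at which the Virasoro vertex
operator algebra is unitary but not rational. The standard proper extensions
of $L(1,0)$ are
\begin{equation}\label{list}
M(1),\quad M(1)^+,\quad V_L,\quad V_L^+,\quad
V_{L_2}^{A_4},\quad V_{L_2}^{S_4},\quad V_{L_2}^{A_5},
\end{equation}
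where $L=\Z\alpha$ is a positive definite even lattice and $L_2=\Z\beta$ with
$(\beta,\beta)=2$ (see \cite{G}, \cite{K}, \cite{DG}). Tensor products with
non-unitary factors give many other simple vertex operator algebras of central
charge $1$. The problem is to recognize the algebras \eqref{list} among them.

Dong and Jiang \cite{DJ1} proved that a simple rational vertex operator algebra
$V$ with $c=1$ is isomorphic to some $V_L^+$ if it has a primary vector of
non-square weight and satisfies the following conditions:
\begin{itemize}
\item[(D1)] $V$ is of CFT type, $V_1=0$ and $\dim V_2=1$;
\item[(D2)] $\dim V_3\geq2$ or $\dim V_4\geq3$;
\item[(D3)] $V$ is spanned by its highest weight Virasoro submodules.
\end{itemize}
Further cases were treated under (D3) in \cite{DJ2}, \cite{DJ3}, \cite{Lin}.
Recently Gannon and Rayhaun \cite{GR} classified the strongly rational
pseudo-unitary algebras with $c=1$, and S.~Xu \cite{XS} classified the strongly
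rational ones with $c=\tilde c=1$, where $\tilde c$ is the effective central
charge. Carpi, Gaudio and Giorgetti \cite{CGG} obtained the list \eqref{list}
for simple algebras of CFT type which satisfy (D3) and contain some $L(1,n^2)$
with $n\geq1$, assuming that $V_{L_2}^{A_5}$ is strongly rational. Their result
is the analogue of a theorem of F.~Xu \cite{XF} on conformal nets. Each of
these theorems controls all of $V$ from the start, through modular invariance
or through (D3).

We show that one null vector is enough. \emph{A simple vertex operator algebra
with $c=1$ belongs to \eqref{list} if and only if some primary vector outside
$\C\vac$ does not generate a Verma module} (Theorem \ref{main}). There is no
further hypothesis, not even self-duality or CFT type, and the vector may be
isotropic. For self-dual algebras of CFT type this condition can be read off
from the graded dimension (Theorem \ref{num}). In particular, a simple algebra
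$V$ of CFT type with $c=1$ and $V_1=0$ is isomorphic to $M(1)^+$ or to some
$V_L^+$ if and only if
\begin{equation}\label{ineq}
\dim V_9+\dim V_3+2\dim V_2<\dim V_7+\dim V_8 .
\end{equation}
The classifications in \cite{GR} and \cite{XS} also follow
(Remark \ref{rat}).

The proof has three steps. First we attach to a Virasoro module of finite
length a representation of $G=PSL_2(\C)$ with three commuting operators. These
are the components of the logarithm of the monodromy, and the module is
completely reducible if they vanish. Next we use the null vector to regard the
representation attached to $V$ as an equivariant sheaf on an affine
$G$-variety. Locality and simplicity then force the three operators to vanish,
so that $V$ is completely reducible. Finally we identify $V$. This last step
follows the approach of \cite{CGG}, with an idea from \cite{DJ1} replacing the
rationality of $V_{L_2}^{A_5}$. Affine $G$-varieties attached to completely
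reducible subalgebras of $V$ are also used in \cite{XS}, where the character
of $V$ is known in advance.

Dong and Jiang expressed the belief that (D3) is not needed in their theorem.
We prove that it is needed only in weight $16$, and that rationality then
serves only to exclude $M(1)^+$ (Theorem \ref{sixteen}). In that statement $16$
cannot be lowered. Nor can (D3) be omitted for rational algebras: we give a
strongly rational counterexample satisfying all their other hypotheses
(Proposition \ref{sharp}).

Section 2 collects the known results that we use. Section 3 introduces the
monodromy operators, and Section 4 proves complete reducibility. The main
theorem, its consequences and the examples are in Section 5.

\section{Preliminaries}

Vertex operator algebras are $\Z$-graded and bounded below, with finite
dimensional homogeneous subspaces. \emph{Strongly rational} means simple,
self-dual, of CFT type, rational and $C_2$-cofinite. Unless we say otherwise,
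a module is a module for the Virasoro algebra with $c=1$. We write $Vir_-$ for
the span of the $L(-n)$ with $n>0$, and $[M:X]$ for the multiplicity of a
composition factor $X$ in $M$. A primary vector is a nonzero homogeneous vector
killed by all $L(n)$ with $n>0$.

For submodules $M,N$ of $V$, the space
$M\cdot N={\rm span}\{u_nv\mid u\in M,v\in N,n\in\Z\}$ is a submodule, and
$M\cdot N=N\cdot M$ by skew-symmetry. The following facts are standard
(see \cite[Proposition 11.9]{DL} and \cite{LL}).

\begin{lem}\label{simple}
Let $V$ be simple. Then $Y(u,z)v\ne0$ for all nonzero $u,v\in V$,
$M\cdot V=V$ for every nonzero submodule $M$, and $\ker L(-1)=\C\vac$.
\end{lem}

Let $V(1,\Delta)$ be the Verma module and $L(1,\Delta)$ its irreducible
quotient. Put $X_j=L(1,j^2)$ for integers $j\geq0$. Negative integers count as
non-squares. For the next result see \cite{FF}, \cite{IK}, \cite{M1}.

\begin{prop}\label{vir}
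(1) If $\Delta\in\Z$ is not a square, then $V(1,\Delta)$ is irreducible. The
nonzero submodules of $V(1,j^2)$ form the chain $V(1,i^2)$, $i\geq j$.

(2) A vertex operator algebra with $c=1$ has a block decomposition
\begin{equation}\label{blocks}
V=W\oplus\bigoplus_{\Delta\ \text{non-square}}V^{(\Delta)},
\end{equation}
where the composition factors of $W$ are among the $X_j$, and $V^{(\Delta)}$ is
a finite direct sum of copies of $L(1,\Delta)$.

(3) The null vector of $X_n$ forces a three-point function of its highest
weight vector with primary vectors of weights $\Delta,\Delta'$ to vanish,
unless
\begin{equation}\label{fus}
\Delta'=(\sqrt\Delta+s)^2\quad\text{for some }s\in\Z,\ |s|\leq n.
\end{equation}
\end{prop}

\begin{lem}\label{fusion}
Let $M,N$ be subquotients of a vertex operator algebra with $c=1$, and let
$\cY\neq0$ be an intertwining operator of type $\binom{N}{X_n\ M}$. Let
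$\Delta'$ be the lowest weight of its image and $u$ the highest weight vector
of $X_n$. Then there are $\Delta$ satisfying \eqref{fus} and
$w\in M_\Delta\setminus Vir_-M$ such that $\cY(u,z)w$ has a nonzero component
of weight $\Delta'$.
\end{lem}
\begin{proof}
We may assume that $N$ is the image. Take $0\ne w'\in N_{\Delta'}^*$, and take
$w$ of minimal weight $\Delta$ such that
$\langle w',\cY(X_n,z)w\rangle\ne0$. The commutator formula and minimality give
$w\notin Vir_-M$. By minimality again, all terms containing $L(m)w$ with $m>0$
drop out of the Ward identities, which are therefore those of a primary
vector. Hence $\langle w',\cY(u,z)w\rangle\neq0$, and Proposition \ref{vir}(3)
applies.
\end{proof}

Let $G=PSL_2(\C)={\rm Aut}(V_{L_2})$ and $\g=\mathfrak{sl}_2$, with the standard
basis $(g_1,g_2,g_3)=(e,h,f)$. Let $E_j$ be the irreducible $G$-module of
\emph{spin} $j$, that is, of dimension $2j+1$. For $E\in\Rep G$ put
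$X_E=(V_{L_2}\otimes E)^G$, so that $X_{E_j}\cong X_j$ \cite{DG}. Let $\cC$ be
the category of modules of finite length with composition factors among the
$X_j$. We do not require $L(0)$ to be semisimple on objects of $\cC$.

\begin{theorem}\label{tensor}
(1) {\rm\cite{CJORY}} $\cC$ is a braided tensor category with twist
$e^{2\pi iL(0)}$, whose product $\bt$ represents logarithmic intertwining
operators.

(2) {\rm\cite[Corollary 4.8, Example 4.12]{Mc}} The functor $E\mapsto X_E$ is a
braided tensor equivalence from $\Rep G$ onto the completely reducible objects
of $\cC$.

(3) {\rm\cite{Mi1}, \cite{CJORY}} The image of an intertwining operator from
two objects $Z,Z'$ of $\cC$ into a grading-restricted generalized module lies
in $\cC$. It is thus a quotient of $Z\bt Z'$.
\end{theorem}

We abbreviate $X_E\bt Z$ to $E\bt Z$. This is exact in $Z$, because $X_E$ has
a dual. If $\sigma$ is the braiding and $\cM_{X,Y}=\sigma_{Y,X}\sigma_{X,Y}$ is
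the monodromy, the hexagon axioms give
\begin{equation}\label{hex}
\cM_{X,Y\bt Z}=(\cM_{X,Y}\bt1)\,
(\sigma_{X,Y}^{-1}\bt1)(1\bt\cM_{X,Z})(\sigma_{X,Y}\bt1).
\end{equation}

Let $M(1,\lambda)$ be the Fock module of lowest weight $\lambda^2/2$.

\begin{theorem}\label{Mplus}
(1) {\rm\cite{DN}} The Zhu algebra of $M(1)^+$ is commutative. It is generated
by $x=[\omega]$ and the class $y$ of a primary vector of weight $4$, and
$$(x-1)(x-\tfrac1{16})(x-\tfrac9{16})(y+x-4x^2)=0.$$

(2) {\rm\cite{A}} For $\lambda\neq0$, $M(1,\lambda)\cong M(1,-\lambda)$ is an
irreducible $M(1)^+$-module. The fusion rules are
$M(1)^-\times M(1)^-=M(1)^+$, $M(1)^-\times M(1,\lambda)=M(1,\lambda)$ and
$M(1,\lambda)\times M(1,\mu)=M(1,\lambda+\mu)+M(1,\lambda-\mu)$, where $M(1,0)$
stands for $M(1)^++M(1)^-$.
\end{theorem}

\begin{theorem}\label{ext}
Let $(U,\Gamma)$ be $(V_{L_2},G)$ or $(V_L,O_2(\C))$, so that $U^\Gamma$ is
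$L(1,0)$ or $M(1)^+$. Let $B$ be a simple conformal extension of $U^\Gamma$
which is a direct sum of irreducible $U^\Gamma$-modules occurring in $U$. Then
$B\cong U^H$ for a reductive subgroup $H\subset\Gamma$. In particular, $B$ is
$L(1,0)$ or belongs to \eqref{list}.
\end{theorem}

Indeed, by the fusion rules of \cite{M1}, \cite{A} and by
\cite[Theorem 4.1, Corollary 4.8]{Mc}, these modules generate a vertex tensor
category equivalent to $\Rep\Gamma$. By \cite{HKL} and \cite{CMY}, $B$
corresponds to a simple commutative rational $\Gamma$-algebra of countable
dimension. By \cite[Theorem 1.2]{CGG} every such algebra is $\C[\Gamma/H]$ with
$H$ reductive, and this corresponds to $U^H$. For the identification of the
algebras $U^H$ see \cite{DG}, \cite{CGG}.

\section{Monodromy operators}

In this section we measure the failure of complete reducibility in $\cC$. The
first construction is the internal Hom of a module category
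\cite[Section 7.9]{EGNO}. The second is an infinitesimal form of the
description of the Drinfeld center of $\Rep G$ by equivariant sheaves on $G$.
For $Z\in\cC$, let $Z_{[0]}$ be the generalized $0$-eigenspace of $L(0)$.

\begin{lem}\label{Phi}
There is an exact faithful functor $\Phi:\cC\to\Rep G$ with natural
isomorphisms
$$\Phi(Z)^G=Z_{[0]},\qquad \Phi(E\bt Z)=E\otimes\Phi(Z),$$
the second being compatible with associativity. On completely reducible
objects $\Phi$ is inverse to the tensor equivalence $E\mapsto X_E$. The
multiplicity of $E_j$ in $\Phi(Z)$ is $[Z:X_j]$.
\end{lem}
\begin{proof}
The functor $Z\mapsto(E_j\bt Z)_{[0]}$ is exact. Evaluating it on the $X_i$
shows that its dimension is $[Z:X_j]$. Put
$\Phi(Z)=\bigoplus_jE_j^*\otimes(E_j\bt Z)_{[0]}$. Then
$(E\otimes\Phi(Z))^G=(E\bt Z)_{[0]}$, naturally in $E$ and $Z$. The associator
gives
$$(E'\otimes\Phi(E\bt Z))^G=(E'\bt(E\bt Z))_{[0]}
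\cong(E'\otimes E\otimes\Phi(Z))^G,$$
naturally in $E'$. This defines the second isomorphism, and the pentagon axiom
gives its compatibility with associativity. Taking $Z=X_0$ gives the assertion
on completely reducible objects.
\end{proof}

The nilpotent part $N_Z$ of $L(0)$ is a module endomorphism of $Z$, natural in
$Z$. Put
$$\xi_{E,Z}=N_{E\bt Z}-1\bt N_Z\in\End(E\bt Z).$$
This is nilpotent and natural in $E$ and $Z$. The balancing identity for the
twist says that $\cM_{X_E,Z}=\exp(2\pi i\,\xi_{E,Z})$.

\begin{lem}\label{xi}
There are commuting linear operators $\xi_1,\xi_2,\xi_3$ on $\Phi(Z)$, natural
in $Z$, such that $\Phi(\xi_{E,Z})=\sum_ag_a\otimes\xi_a$ for all $E$. This
tensor is $G$-invariant. On $\Phi(E'\bt Z)=E'\otimes\Phi(Z)$ the operator
$\xi_a$ is $1\otimes\xi_a$.
\end{lem}
\begin{proof}
Write $\xi_E=\Phi(\xi_{E,Z})\in\End E\otimes\End\Phi(Z)$. Since
$\cM_{X_E,X_{E'}}=1$, taking logarithms in \eqref{hex} gives
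$\Phi(\xi_{E,E'\bt Z})=\xi_E^{13}$ on $E\otimes E'\otimes\Phi(Z)$. By definition
$$\xi_{E\otimes E',Z}=\xi_{E,E'\bt Z}+1\bt\xi_{E',Z},$$
and the two summands commute by naturality. Thus
$\xi_{E\otimes E'}=\xi_E^{13}+\xi_{E'}^{23}$ and $[\xi_E^{13},\xi_{E'}^{23}]=0$.
Applying a linear functional on $\End\Phi(Z)$ to $\xi_E$ gives an endomorphism
of $E$ which is natural and satisfies the Leibniz rule. By Tannaka duality it
is the action of an element of $\g$. So $\xi_E=\sum g_a\otimes\xi_a$, and the
remaining assertions follow by taking $E=\g$ (and $E'=\g$ for commutativity).
\end{proof}

The $\xi_a$ span a quotient of the $G$-module $\g^*$, so they change spin by at
most one. The operators
$$Q=\xi_2^2+\xi_1\xi_3,\qquad \Omega=\xi_1e+\xi_2h+\xi_3f$$
commute with $G$. The operator $8Q$ is the image under $\Phi$ of the partial
trace of $\xi_{\g,Z}^2$ over $X_\g$. So $Q$ comes from a natural module
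endomorphism of $Z$, again denoted by $Q$. The Cayley--Hamilton identity in
the adjoint representation reads
\begin{equation}\label{CH}
\xi_{\g,Z}^3=4\,\xi_{\g,Z}\,(1\bt Q).
\end{equation}
Hence $Q^k\xi_a=0$ for large $k$, and $Q$ is nilpotent.

\begin{prop}\label{key}
Let $Z\in\cC$.

(1) $Q=L(0)$ on $Z_{[0]}$.

(2) If $L(0)$ is semisimple on $Z$, then $Q+\Omega=0$ on $\Phi(Z)$.

(3) If all $\xi_a$ vanish on $\Phi(Z)$, then $Z$ is completely reducible.
\end{prop}
\begin{proof}
We use the logarithmic Fock modules of Milas \cite{M2}. Fix $r\geq1$ and put
$D=\C[\ep]/(\ep^{2r})$. For $m=0,1$ let $F_m=M(1)\otimes Dv_m$, with $\beta(0)$
acting as $2(m+\ep)$. The nilpotent part of $L(0)$ on $F_m$ is $2m\ep+\ep^2$.
Let $T_r\subset F_0$ be the Virasoro submodule generated by $v_0$. It is a
finite iterated extension of highest weight modules, hence Noetherian, and the
quotients $\ep^iF_0/\ep^{i+1}F_0\cong M(1)$ are completely reducible. So
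$T_r\in\cC$, and $(T_r)_{[0]}=\C[\ep^2]v_0$.

The usual vertex operator formula, with $z^{2\ep}=\exp(2\ep\log z)$, defines a
$D$-linear intertwining operator $\cY$ of type $\binom{F_1}{M(1)e^\beta\ F_0}$
such that $\cY(e^\beta,z)v_0=z^{2\ep}(v_1+O(z))$. As $e^\beta$ generates $X_1$,
we get a nonzero homomorphism $\rho:\g\bt T_r\to F_1$. It satisfies
\begin{equation}\label{test}
\rho\,\xi_{\g,T_r}=(2\ep+\ep^2)\rho-\ep^2\rho=2\ep\rho .
\end{equation}

(1) Write $Qv_0=p(\ep^2)v_0$. By \eqref{CH} and \eqref{test},
$\ep^3\rho=\ep\rho(1\bt Q)$. Evaluating the corresponding intertwining
operators on $e^\beta$ and $v_0$ gives $\ep^3=\ep\,p(\ep^2)$. Multiplication by
$\ep$ is injective on $\C[\ep^2]\subset D$, so $Qv_0=\ep^2v_0=L(0)v_0$.

Now let $0\neq v\in Z_{[0]}$, and let $r$ be minimal with $L(0)^rv=0$. Both
$T_r$ and the submodule generated by $v$ are quotients of the module induced
from $\C[L(0)]/(L(0)^r)$, and neither kernel has vectors of weight $0$. Both
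therefore map onto the quotient by the sum of the two kernels, bijectively in
weight $0$. Naturality gives $Qv=L(0)v$.

(2) Apply (1) to $E\bt Z$, where $N_{E\bt Z}=\xi_{E,Z}$. On
$(E\otimes\Phi(Z))^G$ we get
$1\otimes Q=\sum g_a\otimes\xi_a=-1\otimes\Omega$. As $E$ is arbitrary,
$Q+\Omega=0$.

(3) By Lemma \ref{xi}, the hypothesis passes to all subquotients of
$E_j\bt Z$. Let $v\in(E_j\bt Z)_{[0]}$. Then $L(0)v=0$ by (1). If
$L(-1)v\ne0$, the submodule generated by $v$ maps onto $V(1,0)/V(1,4)$. This
module is $T_1$, because for $r=1$ the vector $L(-1)v_0=\ep\beta(-1)v_0$
generates $X_1$ in $\ep F_0\cong M(1)$. But $\xi_{\g,T_1}\neq0$ by
\eqref{test}, since $\ep v_1\ne0$. So $L(-1)v=0$, and
$$\dim\Hom(X_j,Z)=\dim\Hom(X_0,E_j\bt Z)=\dim(E_j\bt Z)_{[0]}=[Z:X_j]$$
for every $j$. Thus $Z$ equals its socle.
\end{proof}

By duality, $\xi_{\g,Z}$ gives morphisms $Z\to(\g^*\otimes\g)\bt Z$ and
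$(\g^*\otimes\g)\bt Z\to Z$. Let $Z^\xi$ be the kernel of the first and $\xi Z$
the image of the second. Then
$$\Phi(Z^\xi)=\bigcap_a\ker\xi_a,\qquad\Phi(\xi Z)=\sum_a\xi_a\Phi(Z).$$
By Proposition \ref{key}(3), $Z^\xi$ and $Z/\xi Z$ are completely reducible.
The next result will be used to detect null vectors from dimensions.

\begin{theorem}\label{convex}
Let $Z\in\cC$ have semisimple $L(0)$, and put $m_j=[Z:X_j]$. Then for $j\geq1$,
$$2m_j-m_{j-1}-m_{j+1}\leq\dim\Hom(X_j,Z)+\dim\Hom(Z,X_j).$$
\end{theorem}
\begin{proof}
Let $\Phi_j=\{w\in\Phi(Z)\mid ew=0,\ hw=2jw\}$, so that $\dim\Phi_j=m_j$. The
invariance of $\sum g_a\otimes\xi_a$ gives
\begin{align*}
[e,\xi_1]&=2\xi_2,&[e,\xi_2]&=-\xi_3,&[e,\xi_3]&=0,\\
[f,\xi_1]&=0,&[f,\xi_2]&=\xi_1,&[f,\xi_3]&=-2\xi_2.
\end{align*}
Define $u:\Phi_j\to\Phi_{j+1}$ and $d:\Phi_j\to\Phi_{j-1}$ by
$$uw=\xi_3w,\qquad dw=\xi_3f^2w+(4j-2)(\xi_2f-j\xi_1)w.$$
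For $w\in\Phi_j$, the vectors $uw$, $\Omega w$, $dw$ are the images of the
highest weight vectors of $\g^*\otimes U(\g)w$ under the action of the $\xi_a$.
Using $f\xi_3=\xi_3f-2\xi_2$ and $f^2\xi_3=\xi_3f^2-4\xi_2f-2\xi_1$, we find on
$\Phi_j$ that
\begin{gather*}
\Omega^2=\xi_3^2f^2+(4j-2)\xi_2\xi_3f+4j^2\xi_2^2+2j\xi_1\xi_3,\\
ud=\Omega^2-4j^2Q,\qquad du=\Omega^2-4(j+1)^2Q.
\end{gather*}
As $\Omega=-Q$, this says $ud=Q(Q-4j^2)$ and $du=Q(Q-4(j+1)^2)$. So
$$\Phi_j\xrightarrow{\ \delta_1\ }\Phi_{j+1}\oplus\Phi_{j-1}
\xrightarrow{\ \delta_2\ }\Phi_j$$
is a complex, where $\delta_1w=(uw,dw)$ and
$\delta_2(w',w'')=(Q-4j^2)dw'-(Q-4(j+1)^2)uw''$. The left side of the required
inequality is therefore at most $\dim\ker\delta_1+\dim{\rm coker}\,\delta_2$.

Since $Q$ is nilpotent, $Q-4j^2$ and $Q-4(j+1)^2$ are invertible. If
$\delta_1w=0$, then also $\Omega w=-Qw=0$, so $w\in\Phi(Z^\xi)$. The image of
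$\delta_2$ is $d\Phi_{j+1}+u\Phi_{j-1}$. It contains $Q\Phi_j=\Omega\Phi_j$, so
it equals $\Phi_j\cap\Phi(\xi Z)$. Thus $\dim\ker\delta_1\leq[Z^\xi:X_j]$ and
$\dim{\rm coker}\,\delta_2=[Z/\xi Z:X_j]$. The result follows because $Z^\xi$
and $Z/\xi Z$ are completely reducible.
\end{proof}

\section{Complete reducibility of $V$}

Throughout this section $V$ is a simple vertex operator algebra with $c=1$,
decomposed as in \eqref{blocks}. Let $A$ be the sum of the irreducible
submodules of $W$. By Theorem \ref{tensor}, $A$ is a vertex operator
subalgebra. Hence $R=\Phi(A)$, defined by a direct limit, is a commutative
associative $G$-algebra \cite{HKL}, \cite{CMY}. Lemma \ref{simple} gives
$R^G=\C$.

The module $W$ may contain Verma modules, so we cannot apply $\Phi$ to it
directly. Let $W^{\leq k}$ be the submodule generated by the vectors of weight
at most $k^2$. Let $W^{>l}$ be the largest submodule of $W$ all of whose
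weights exceed $l^2$. Let $W[k,l]$ be the image of $W^{\leq k}$ in $W/W^{>l}$.

\begin{lem}\label{window}
(1) $W[k,l]\in\cC$.

(2) $A\cdot W\subset W$ and $A\cdot V^{(\Delta)}\subset V^{(\Delta)}$.

(3) If $X\subset A$ is isomorphic to $X_n$, then
$X\cdot W^{\leq k}\subset W^{\leq k+n}$ and $X\cdot W^{>l+n}\subset W^{>l}$.
\end{lem}
\begin{proof}
(1) The module $W^{\leq k}$ is a finite iterated extension of highest weight
modules, so it is Noetherian by Proposition \ref{vir}(1). The module
$W/W^{>l}$ is the contragredient of $(W')^{\leq l}$, where $W'$ is the
contragredient of $W$, so it is Artinian. Thus $W[k,l]$ has finite length.

(2) Suppose that integers $\Delta,\Delta'$ satisfy \eqref{fus}. If $\Delta$ is
a square then so is $\Delta'$, and otherwise $\Delta'=\Delta$. Note also that
for $M\subset W$ the weights of $M/Vir_-M$ are squares, being weights of
primary vectors of the contragredient of $M$. Now apply Lemma \ref{fusion} to
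$Y$ followed by the projection onto the other blocks.

(3) If $Y$ induced a nonzero intertwining operator from $X$ and $W^{\leq k}$ to
$W/W^{\leq k+n}$, Lemma \ref{fusion} would give $\Delta\leq k^2$ and
$\Delta'\leq(k+n)^2$. The target has no such weight. For the second inclusion,
the lemma shows that the lowest weight of $X\cdot W^{>l+n}$ is $(i+s)^2$ with
$i>l+n$ and $|s|\leq n$, if this module is nonzero.
\end{proof}

For $k\leq k'$ and $l\geq l'$, the natural map $W[k,l]\to W[k',l']$ is
bijective in weights at most $\min(k,l')^2$. So the spin $j$ isotypic component
of $\Phi(W[k,l])$ is canonically independent of $k,l\geq j$. Let $\Psi$ be the
direct sum over $j$ of these components. The $\xi_a$ induce commuting operators
on $\Psi$, the operator $Q$ is locally nilpotent, and
\begin{equation}\label{twist}
Q+\Omega=0\quad\text{on }\Psi.
\end{equation}

\begin{lem}\label{module}
$\Psi$ is a $G$-equivariant $R$-module, and the $\xi_a$ are $R$-linear.
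Moreover:

(1) $\sum_a(g_ar)\,\xi_aw=0$ for all $r\in R$ and $w\in\Psi$.

(2) If $I$ is a nonzero $G$-submodule of $R$, then $I\Psi=\Psi$, and $Iw=0$
implies $w=0$.

(3) $R$ is an integral domain.
\end{lem}
\begin{proof}
Let $E\subset R$ be a finite dimensional $G$-submodule with spins at most $n$,
and let $X_E\subset A$ be the corresponding submodule. By Lemma \ref{window},
$Y$ induces morphisms
$$\mu:E\bt W[k,l+n]\to W[k+n,l],$$
compatible with changes of $E,k,l$. For $w\in\Psi$ of spin $j$ and $r\in E$, put
$rw=\Phi(\mu)(r\otimes w)$, with $k,l\geq j+n$. The associator of $\cC$
identifies products of intertwining operators with iterates. So the
associativity of $Y$ gives $\mu(1\bt\mu)=\mu(m\bt1)$ on these subquotients,
where $m$ is the multiplication of $A$. By Lemma \ref{Phi} this means
$r(r'w)=(rr')w$. Naturality and the last assertion of Lemma \ref{xi} show that
$\xi_a$ is $R$-linear.

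(1) As $L(0)$ is semisimple on $V$, we have
$\mu\circ\xi_{E,W[k,l+n]}=0$. Apply $\Phi$.

(2) We may take $I=E\cong E_n$. Fix $j$. Lemmas \ref{simple} and
\ref{window}(2) give $X_E\cdot W=W$. Hence for large $k$ the module
$X_E\cdot W^{\leq k}$ contains all vectors of $W$ of weight at most $j^2$. Then
$X_j$ is not a composition factor of the cokernel of $\mu$, so $\Phi(\mu)$ is
onto in spin $j$. Taking $k,l\geq j+n$ proves $E\Psi=\Psi$.

Next, the submodules $K_l=\{v\in W\mid Y(X_E,z)v\subset W^{>l}((z))\}$ decrease
with $l$, and their intersection is zero by Lemma \ref{simple}. So for large
$l$ the module $K_l$ has no vectors of weight at most $j^2$. The kernel of the
adjoint morphism $W[k,l+n]\to E^*\bt W[k+n,l]$ of $\mu$ lies in the image of
$K_l\cap W^{\leq k}$, and so has no composition factor $X_j$. Applying $\Phi$,
we see that the $G$-module $\{w\in\Psi\mid Ew=0\}$ has no component of spin
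$j$.

(3) By (2), a product of nonzero $G$-submodules of $R$ is nonzero. In a
finitely generated $G$-stable subalgebra the minimal primes are $G$-stable,
because $G$ is connected, and some product of their powers is zero. So one of
them is zero. The algebra $R$ is the directed union of such subalgebras.
\end{proof}

For the rest of this section we assume that $V$ contains a submodule $X_n$
with $n\geq1$.

\begin{lem}\label{square}
$\xi_a\xi_b=0$ on $\Psi$ for all $a,b$.
\end{lem}
\begin{proof}
The subalgebra of $R$ generated by $E_n=\Phi(X_n)$ is the coordinate ring
$\C[\Sigma]$ of an irreducible closed $G$-stable subvariety $\Sigma\neq\{0\}$ of
$E_n^*$. Every invariant polynomial is constant on $\Sigma$.

Suppose that some point of $\Sigma$ has finite stabilizer. Then there are
$r_1,r_2,r_3\in E_n$ with $\det(g_ar_b)\neq0$ in $R$. By Lemma \ref{module}(1)
and Cramer's rule, this determinant annihilates the $G$-submodule
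$\sum_a\xi_a\Psi$. The annihilator is thus a nonzero $G$-submodule of $R$, and
Lemma \ref{module}(2) gives $\xi_a=0$.

We may now assume that each point of $\Sigma$ is killed by a nonzero element of
$\g$. Each nonzero point is then conjugate to a highest weight vector or to a
vector of weight zero. All highest weight vectors are conjugate. The invariant
quadratic form is nonzero on the line of weight zero, so $\Sigma$ meets this
line in at most two points. Hence $\Sigma$ is a finite union of orbits. It has
a dense open orbit $Gx$, and we can choose $x$ so that its stabilizer has Lie
algebra $\C g_i$ with $i=1$ or $i=2$.

Let $\mathfrak m\subset\C[\Sigma]$ be the ideal of $x$, and let
$\pi:\Psi\to F=\Psi/\mathfrak m\Psi$ be the projection. The two vectors $g_ax$
with $a\neq i$ are linearly independent. So Lemma \ref{module}(1) gives
\begin{equation}\label{fibre}
\pi\xi_a=0\quad\text{for }a\neq i.
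\end{equation}

{\bf Claim:} $\ker\pi$ contains no nonzero $G$-submodule.

On the homogeneous space $Gx$, the equivariant quasi-coherent sheaf defined by
$\Psi$ is the sheaf associated with its fibre $F$. The section defined by $w$
is $g\mapsto\pi(g^{-1}w)$. If this vanishes, then $w$ is killed by a power of
the ideal of $\Sigma\setminus Gx$. That power is a nonzero $G$-submodule of
$R$, so $w=0$ by Lemma \ref{module}(2). This proves the claim.

Since $\sum_{a,b}\xi_a\xi_b\Psi$ is a $G$-submodule and the $\xi_a$ commute, it
remains to show that $\pi\xi_i^2=0$.

Let $i=2$. Then $h$ acts semisimply on $F$, and $\xi_2$ induces an operator $t$
on $F$ which commutes with $h$. By \eqref{fibre}, $Q$ induces $t^2$, so $t$ is
locally nilpotent. Equation \eqref{twist} becomes $t(t+h)=0$. Thus $t=0$ on the
eigenspaces of $h$ with nonzero eigenvalue, and $t^2=0$ on $\ker h$.

Let $i=1$ and put $\tau=\pi\xi_1$. By \eqref{fibre}, $\pi Q=0$, so
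\eqref{twist} gives $\tau e=0$. Also $\tau(rw)=r(x)\tau(w)$ for
$r\in\C[\Sigma]$. Fix $j$ and choose $k$ with $nk>j$. The $k$-th power of a
highest weight vector of $E_n$ generates a submodule $I\cong E_{nk}$ of
$\C[\Sigma]$, and $\Psi=I\Psi$. For an irreducible submodule $E_l\subset\Psi$,
the composite
$$I\otimes E_l\longrightarrow\Psi\xrightarrow{\ \tau\ }F$$
is the product of evaluation at $x$ on $I$ and of $\tau$ on $E_l$. Both factors
vanish on the image of $e$. So the composite vanishes on every weight space
except the lowest one, of weight $-2(nk+l)$. It therefore vanishes on the spin
$j$ component. The images of these components span the spin $j$ component of
$\Psi=I\Psi$. As $j$ is arbitrary, $\tau=0$.
\end{proof}

\begin{theorem}\label{cr}
If $V$ contains a submodule $X_n$ with $n\geq1$, then $W=A$. Thus $V$ is a
completely reducible module for the Virasoro algebra.
\end{theorem}
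\begin{proof}
The module $Z=W[k,l]$ is a subquotient of $W[p,p]$ for all large $p$. By Lemma
\ref{square}, $\xi_a\xi_b$ vanishes on the components of $\Phi(W[p,p])$ of spin
at most $p-2$. Hence $\xi_a\xi_b=0$ on $\Phi(Z)$, and so
$\dim\Phi(Z)\leq4\dim\Phi(Z/\xi Z)$. Now $Z/\xi Z$ is a completely reducible
quotient of $W^{\leq k}$, so the right side is bounded independently of $l$.
The decreasing sequence $W^{\leq k}\cap W^{>l}$ therefore stabilizes, and its
limit is zero. Thus $W^{\leq k}=W[k,l]\in\cC$ for large $l$.

Now take $Z=W^{\leq k}$, $S=\xi Z$ and $\bar Z=Z/S$. We must show that $S=0$.
Both $\bar Z$ and $S\subset Z^\xi$ are completely reducible, and $S\subset A$.
The morphism $\xi_{\g,Z}$ factors as
\begin{equation}\label{factor}
\g\bt Z\to\g\bt\bar Z\to\g\bt S\to\g\bt Z.
\end{equation}
By \eqref{hex}, the monodromy $\cM$ of $X_\g$ with $Z\bt Z$ is
$(1+2\pi iD_1)(1+2\pi iD_2)$, where
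$$D_1=\xi_{\g,Z}\bt1,\qquad
D_2=(\sigma^{-1}\bt1)(1\bt\xi_{\g,Z})(\sigma\bt1).$$
The morphism $D_1$ is natural in the second copy of $Z$, and $D_2$ is natural
in the first. By \eqref{factor}, every word in $D_1,D_2$ with a repeated letter
is therefore zero, and
$$(2\pi i)^{-2}(\cM-1)^2=D_1D_2+D_2D_1.$$
For the same reason this sum factors through a morphism
$\g\bt\bar Z\bt\bar Z\to\g\bt S\bt S$ of completely reducible modules. Under
$\Phi$ that morphism becomes
$\sum_{a,b}(g_ag_b+g_bg_a)\otimes\xi_a\otimes\xi_b$.

By Theorem \ref{tensor}(3), $Z\cdot Z$ lies in $\cC$, hence in some
$W^{\leq k'}$. So $\xi_{\g,Z\cdot Z}^2=0$. If $m:Z\bt Z\to Z\cdot Z$ is induced
by $Y$, naturality gives $(1\bt m)(\cM-1)^2=0$. The map
$\g\bt Z\bt Z\to\g\bt\bar Z\bt\bar Z$ is onto, and on $S\bt S$ the morphism $m$
gives the multiplication of $R$. It follows that for every $w\in\Phi(Z)$ the
element
$$\eta=\sum_ag_a\otimes\xi_aw\in\mathfrak{sl}_2(R)$$
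satisfies $(\ad\eta)^2=0$. Over the fraction field of $R$ this forces $\eta=0$.
Hence $S=0$.
\end{proof}

\section{Characterization of $V_{\Z\alpha}^{+}$}

We keep the notation of Section 4 and first deal with the non-square weights.

\begin{lem}\label{nonsq}
Suppose that $V$ contains some $X_n$ with $n\geq1$, and that $V\neq A$. Then
$A$ is $M(1)$ or $M(1)^+$. Each nonzero $V^{(\Delta)}$ has $\Delta>0$ and is a
direct sum of copies of the $M(1)^+$-module $M(1,\sqrt{2\Delta})$.
\end{lem}
\begin{proof}
By Theorem \ref{cr}, $A=W$. If $I$ is a nonzero ideal of $A$, then
$I\cdot V=V$, and Lemma \ref{window}(2) gives $A=I\cdot A=I$. So $A$ is simple.
By Theorem \ref{ext}, $A\cong V_{L_2}^H$ for a proper reductive subgroup $H$ of
$G$.

The next argument is modelled on \cite[Section 4]{DJ1}. Let $P\neq0$ be the
lowest weight space of some $V^{(\Delta)}$. Taking the zero mode of the image
of the highest weight vector defines a linear map $\Hom(X_j,A)\to\End P$. It is
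injective by Lemmas \ref{simple}, \ref{fusion} and \ref{window}(2). So
$\dim E_j^H\leq(\dim P)^2$ for all $j$, which is impossible if $H$ is finite.
Thus $H$ is a maximal torus or its normalizer, and $A$ is $M(1)$ or $M(1)^+$.

By Theorem \ref{Mplus}(1), the Zhu algebra of $M(1)^+$ acts on $P$ by the same
scalars as on the top level of $M(1,\sqrt{2\Delta})$. So a nonzero $v\in P$
generates an $M(1)^+$-submodule $N\subset V^{(\Delta)}$ with top level $\C v$.
Then $N$ is irreducible over the Virasoro algebra, and
$N\cong M(1,\sqrt{2\Delta})$. A basis of $P$ gives the required decomposition.

Suppose finally that the lowest weight $\Delta$ of $V$ is negative, and take
$v,N$ as above. As $V_{4\Delta}=0$, Theorem \ref{Mplus}(2) gives
$N\cdot N\subset A$. Hence $Y(v,z)v\in z^{-2\Delta}V[[z]]$. For
$v'\in V_\Delta^*$, commutativity and associativity now show that
$\langle v',Y(v,z_1)Y(v,z_2)v\rangle$ is a polynomial divisible by
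$(z_1z_2(z_1-z_2))^{-2\Delta}$. It is homogeneous of degree $-2\Delta$, so it
is zero. By the Ward identities, $v'$ vanishes on $N\cdot(N\cdot N)$. But this
is a nonzero submodule of $V^{(\Delta)}$, so it has a nonzero vector of weight
$\Delta$. This is a contradiction.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{main}
For a simple vertex operator algebra $V$ of central charge $1$, the following
are equivalent.

(1) Some primary vector of $V$ outside $\C\vac$ does not generate a Verma
module.

(2) $V$ has a Virasoro submodule isomorphic to $L(1,n^2)$ for some integer
$n\geq1$.

(3) $V$ is isomorphic to $M(1)$, $M(1)^+$, $V_{L_2}^{A_4}$, $V_{L_2}^{S_4}$,
$V_{L_2}^{A_5}$, or to $V_L$ or $V_L^+$ for a positive definite even lattice
$L$ of rank one.
\end{theorem}
\begin{proof}
A vector as in (1) generates $V(1,j^2)/V(1,(n+1)^2)$ for some $n\geq j$, and
this module contains $X_n$. We have $n\geq1$ because $\ker L(-1)=\C\vac$. So
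(1) implies (2). Each algebra in (3) contains $V_{L_2}^H$ for a proper
reductive subgroup $H$, so (3) implies (1).

Assume (2). If $V=A$, apply Theorem \ref{ext}. Otherwise, by Lemma
\ref{nonsq}, $V$ is a direct sum of $M(1)^+$-modules of the form $M(1)^\pm$ and
$M(1,\lambda)$, with $\lambda>0$ and $\lambda^2\in2\Z$. If $M(1,\lambda)$ and
$M(1,\mu)$ occur, their product is nonzero. By Theorem \ref{Mplus}(2), one of
$(\lambda\pm\mu)^2$ lies in $2\Z$, so $\lambda\mu\in\Z$. All the integers
$\lambda^2/2$ therefore have the same square-free part $t$. Every summand then
occurs in $V_L$ for $L=\sqrt{2t}\,\Z$, and Theorem \ref{ext} gives (3).
\end{proof}

We turn to graded dimensions. For $V$ of CFT type, define integers $a_n$ by
$$\Theta_V=\prod_{n\geq1}(1-q^n)\sum_{n\geq0}(\dim V_n)q^n
=1-q+\sum_{n\geq1}a_nq^n.$$
Recall from \cite{Li} that a simple $V$ of CFT type is self-dual exactly when
$L(1)V_1=0$. It then carries a nondegenerate symmetric invariant form.

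\begin{theorem}\label{num}
Let $V$ be a simple self-dual vertex operator algebra of CFT type with $c=1$.

(1) $V$ belongs to \eqref{list} if and only if $a_{(j+1)^2}<a_{j^2}$ for some
$j\geq1$.

(2) Suppose that $V_1=0$. Then $V$ is isomorphic to $M(1)^+$ or to some $V_L^+$
if and only if \eqref{ineq} holds.

(3) $V$ is isomorphic to $V_{L_2}^{A_4}$, $V_{L_2}^{S_4}$ or $V_{L_2}^{A_5}$ as
soon as it has the graded dimension of that algebra up to weight $16$, $25$ or
$49$, respectively.
\end{theorem}
\begin{proof}
Put $m_j=[V/X_0:X_j]$. Then $m_0=0$ and $a_{j^2}=m_j-m_{j-1}$, by Proposition
\ref{vir}. The invariant form is nondegenerate on $W$ and on $X_0$, and
$W^{>l}$ is the orthogonal complement of $W^{\leq l}$ in $W$. Hence
$W[j+1,j+1]=X_0\oplus Z$ with $Z\in\cC$ self-dual. The module $Z$ agrees with
$W/X_0$ in weights at most $(j+1)^2$. These weights determine
$m_{j-1},m_j,m_{j+1}$ and the homomorphisms from $X_j$. Theorem \ref{convex}
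now gives
$$a_{j^2}-a_{(j+1)^2}\leq2\dim\Hom(X_j,V).$$
If the left side is positive, $V$ belongs to \eqref{list} by Theorem
\ref{main}.

It remains to inspect the list. Let $(\alpha,\alpha)=2k$. Then
$$\Theta_{M(1)}=1,\qquad\Theta_{V_L}=1+2\sum_{r\geq1}q^{kr^2},$$
$$\Theta_{M(1)^+}=\sum_{r\geq0}(-1)^rq^{r^2},\qquad
\Theta_{V_L^+}=\Theta_{M(1)^+}+\sum_{r\geq1}q^{kr^2}.$$
So $a_4<a_1$ for $M(1)$ and for $V_L$ with $k\neq4$. We have $a_9<a_4$ for
$M(1)^+$, for every $V_L^+$, and for $V_L$ with $k=4$. For $V_{L_2}^H$ we have
$m_j=\dim E_j^H$ when $j\geq1$. For $H=A_4,S_4,A_5$ the sequence
$a_1,a_4,a_9,\dots$ therefore begins with
$$(0,0,1,0),\qquad(0,0,0,1,-1),\qquad(0,0,0,0,0,1,-1).$$
This proves (1) and (3), and it proves (2) with \eqref{ineq} replaced by
$a_9<a_4$. Finally, with $d_n=\dim V_n$, the pentagonal number theorem gives
$a_4=d_4-d_3-d_2$ and $a_9=d_9-d_8-d_7+d_4+d_2$. So $a_9<a_4$ is
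\eqref{ineq}.
\end{proof}

\begin{remark}\label{rat}
If $V$ is strongly rational with $c=\tilde c=1$, then $\Theta_V$ is a linear
combination of unary theta series, by modularity and the Serre--Stark theorem
(see \cite{K}, \cite{GR}, \cite{CGG}). The coefficient of $q^{j^2}$ is then
periodic in $j\geq1$, say with period $p$. So $a_{(p+1)^2}=a_1-1$, and $V$
belongs to \eqref{list} by Theorem \ref{num}(1). This recovers the
classification of vertex operator algebras in \cite{GR} and \cite{XS}.
\end{remark}

The next theorem contains the main theorem of \cite{DJ1}, since $M(1)^+$ is not
rational. Let $\mathcal W_3$ denote the universal $\mathcal W_3$ vertex
operator algebra with $c=1$. It is the principal $\mathcal W$-algebra of
$\mathfrak{sl}_3$ at the irrational level $-3+(49+\sqrt{97})/48$, so it is
simple \cite{AF}. From
$\Theta_{\mathcal W_3}=(1-q)\prod_{n\geq3}(1-q^n)^{-1}$ we get
\begin{equation}\label{w3}
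a_1=a_4=0,\qquad a_9=1.
\end{equation}
So the square block of the orthogonal complement of $X_0$ in $\mathcal W_3$
begins with a primary vector of weight $9$. Such a vector is written out in
\cite[Section 3]{DJ1}.

\begin{theorem}\label{sixteen}
Let $V$ be a simple vertex operator algebra with $c=1$ satisfying {\rm(D1)} and
{\rm(D2)}. Then $V$ is isomorphic to $M(1)^+$ or to some $V_L^+$ if and only if
$V_{16}$ lies in the sum of the highest weight Virasoro submodules of $V$.
\end{theorem}
\begin{proof}
The condition is clearly necessary. For sufficiency, we first show as in
\cite[Lemma 4.4]{DJ1} that $V$ has a primary vector $v$ of weight $4$ or $9$.
If there is none of weight $4$, then $V_n\subset X_0\oplus V^{(3)}$ for
$n\leq4$, and (D2) gives a primary vector $F$ of weight $3$ with $(F,F)\neq0$.
By skew-symmetry $F_2F\in X_0$. Hence the $V^{(3)}$-component of $Y(F,z)F$
vanishes, and $F_1F\in X_0$. Skew-symmetry then gives $F_0F\in X_0$. So
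$\omega$ and a multiple of $F$ satisfy the defining relations of
$\mathcal W_3$. They generate a copy of this simple algebra, which supplies
$v$.

Suppose that $v$ generates a Verma module. We argue as in \cite{DJ0}. This
module has a primary vector of weight $16$ lying in $Vir_-V$. Such a vector is
orthogonal to $Vir_-V$ and to all primary vectors, hence to $V_{16}$. This
contradicts nondegeneracy. So $V$ belongs to \eqref{list} by Theorem
\ref{main}. Condition (D1) excludes $M(1)$ and $V_L$, and (D2) excludes the
three exceptional algebras.
\end{proof}

\begin{prop}\label{sharp}
(1) Theorem \ref{sixteen} is false if the condition on $V_{16}$ is replaced by
the same condition on all $V_n$ with $n\leq15$.

(2) There is a strongly rational vertex operator algebra with $c=1$ which
satisfies {\rm(D1)} and {\rm(D2)}, has a primary vector of weight $5$, and is
not isomorphic to any $V_L^+$.
\end{prop}
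\begin{proof}
(1) Take $V=\mathcal W_3$. By \eqref{w3}, $W^{\leq3}$ is a sum of highest
weight modules. The quotient $W/W^{\leq3}$ has no weights below $16$, and the
other blocks are completely reducible. But $a_9>a_4$, so $V$ is neither
$M(1)^+$ nor any $V_L^+$.

(2) Let $U$ be the simple principal $\mathcal W$-algebra of type $G_2$ at level
$-4+t$, where $t=56/97$. This level is nondegenerate admissible, since
$56\geq4$, $97\geq6$ and $3\nmid97$. So $U$ is rational and $C_2$-cofinite
\cite{Ar}. With $|\rho|^2=14/3$, $(\rho,\rho^\vee)=8$ and $|\rho^\vee|^2=14$,
its central charge is
$$2-\frac{12}{t}\,|\rho-t\rho^\vee|^2=194-\frac{56}{t}-168t=\frac1{97}.$$
The algebra $U$ is strongly generated in weights $2$ and $6$, and its central
charge is neither $0$ nor $-22/5$. So $\dim U_n=1,0,1,1,2,2$ for $n=0,\dots,5$,
and $U$ is self-dual.

Let $V$ be the fixed point subalgebra of $U^{\otimes97}$ under a cyclic
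permutation of order $97$. It has $c=1$, and it is strongly rational by
\cite{Mi2} and \cite{CM}. Counting orbits on a tensor basis gives
$$\dim V_n=1,\ 0,\ 1,\ 1,\ 2+48,\ 2+96\qquad(n=0,\dots,5).$$
Thus (D1) and (D2) hold, and $a_4=a_5=48$. As $5$ is not a square, $a_5$ is the
multiplicity of $L(1,5)$ in $V^{(5)}$. On the other hand, $a_4\leq2$ for every
$V_L^+$.
\end{proof}

\begin{thebibliography}{CJORY}\small
\bibitem[A]{A} T. Abe, Fusion rules for the free bosonic orbifold vertex
operator algebra, J. Algebra 229 (2000).
\bibitem[Ar]{Ar} T. Arakawa, Rationality of W-algebras: principal nilpotent
cases, Ann. of Math. 182 (2015).
\bibitem[AF]{AF} T. Arakawa and E. Frenkel, Quantum Langlands duality of
representations of W-algebras, Compos. Math. 155 (2019).
\bibitem[CM]{CM} S. Carnahan and M. Miyamoto, Regularity of fixed-point vertex
operator subalgebras, arXiv:1603.05645.
\bibitem[CGG]{CGG} S. Carpi, T. Gaudio and L. Giorgetti, Algebra objects in
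direct limit completions of compact Lie group duals and the classification of
$c=1$ vertex operator algebras, arXiv:2609.00347.
\bibitem[CJORY]{CJORY} T. Creutzig, C. Jiang, F. Orosz Hunziker, D. Ridout and
J. Yang, Tensor categories arising from the Virasoro algebra, Adv. Math. 380
(2021).
\bibitem[CMY]{CMY} T. Creutzig, R. McRae and J. Yang, Direct limit completions
of vertex tensor categories, Commun. Contemp. Math. 24 (2022).
\bibitem[DG]{DG} C. Dong and R. Griess, Rank one lattice type vertex operator
algebras and their automorphism groups, J. Algebra 208 (1998).
\bibitem[DJ0]{DJ0} C. Dong and C. Jiang, A characterization of vertex operator
algebra $L(\frac12,0)\otimes L(\frac12,0)$, arXiv:0905.1131.
\bibitem[DJ1]{DJ1} C. Dong and C. Jiang, A characterization of vertex operator
algebras $V_{\Z\alpha}^+$: I, arXiv:1110.1882.
\bibitem[DJ2]{DJ2} C. Dong and C. Jiang, A characterization of the rational
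vertex operator algebra $V_{\Z\alpha}^+$: II, arXiv:1112.1912.
\bibitem[DJ3]{DJ3} C. Dong and C. Jiang, A characterization of the vertex
operator algebra $V_{L_2}^{A_4}$, arXiv:1310.7236.
\bibitem[DL]{DL} C. Dong and J. Lepowsky, Generalized Vertex Algebras and
Relative Vertex Operators, Birkh\"auser, 1993.
\bibitem[DN]{DN} C. Dong and K. Nagatomo, Classification of irreducible modules
for the vertex operator algebra $M(1)^+$, J. Algebra 216 (1999).
\bibitem[EGNO]{EGNO} P. Etingof, S. Gelaki, D. Nikshych and V. Ostrik, Tensor
Categories, Amer. Math. Soc., 2015.
\bibitem[FF]{FF} B. Feigin and D. Fuchs, Representations of the Virasoro
algebra, in: Representation of Lie Groups and Related Topics, Gordon and
Breach, 1990.
\bibitem[GR]{GR} T. Gannon and B. Rayhaun, Classification of rational $c=1$
vertex operator algebras and vertex operator superalgebras, arXiv:2609.00122.
\bibitem[G]{G} P. Ginsparg, Curiosities at $c=1$, Nucl. Phys. B 295 (1988).
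\bibitem[HKL]{HKL} Y.-Z. Huang, A. Kirillov and J. Lepowsky, Braided tensor
categories and extensions of vertex operator algebras, Comm. Math. Phys. 337
(2015).
\bibitem[IK]{IK} K. Iohara and Y. Koga, Representation Theory of the Virasoro
Algebra, Springer, 2011.
\bibitem[K]{K} E. Kiritsis, Proof of the completeness of the classification of
rational conformal theories with $c=1$, Phys. Lett. B 217 (1989).
\bibitem[LL]{LL} J. Lepowsky and H. Li, Introduction to Vertex Operator
Algebras and Their Representations, Birkh\"auser, 2004.
\bibitem[Li]{Li} H. Li, Symmetric invariant bilinear forms on vertex operator
algebras, J. Pure Appl. Algebra 96 (1994).
\bibitem[Lin]{Lin} X. Lin, Characterizations of the exceptional vertex operator
algebras of central charge 1: I, II, arXiv:1311.2114, arXiv:1311.2116.
\bibitem[Mc]{Mc} R. McRae, On the tensor structure of modules for compact
orbifold vertex operator algebras, Math. Z. 296 (2020).
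\bibitem[M1]{M1} A. Milas, Fusion rings for degenerate minimal models,
J. Algebra 254 (2002).
\bibitem[M2]{M2} A. Milas, Logarithmic intertwining operators and vertex
operators, Comm. Math. Phys. 277 (2008).
\bibitem[Mi1]{Mi1} M. Miyamoto, $C_1$-cofiniteness and fusion products for
vertex operator algebras, in: Conformal Field Theories and Tensor Categories,
Springer, 2014.
\bibitem[Mi2]{Mi2} M. Miyamoto, $C_2$-cofiniteness of cyclic-orbifold models,
Comm. Math. Phys. 335 (2015).
\bibitem[XF]{XF} F. Xu, Strong additivity and conformal nets, Pacific J. Math.
221 (2005).
\bibitem[XS]{XS} S. Xu, Classification of strongly rational vertex operator
algebras with central and effective central charge one, arXiv:2609.29489.
\end{thebibliography}
\end{document}
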